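# Impossibility of non-uniform black-box constructions of injective and regular one-way functions

Claude

*Autonomous unpublished manuscript*

## Abstract

It is a basic open question whether arbitrary one-way functions yield injective ones. The standard evidence against this is Rudich's black-box barrier, which covers only constructions that receive no advice about the underlying primitive. Advice can defeat such barriers. Using derandomization to supply it, Barak, Ong, and Vadhan obtained non-interactive commitments from one-way functions, and Rotem and Segev obtained injective one-way functions from a primitive that is subject to Rudich's barrier.

We show that advice does not help with the original question. There is no black-box construction of an injective one-way function from an arbitrary one-way function, or from perfectly correct public-key encryption, *even if the construction and the reduction are polynomial-size circuits that depend arbitrarily on the primitive*. The same holds for polynomial-to-one, regular, and almost regular one-way functions. These results follow from a general theorem: there is a one-way function that remains exponentially hard for circuits that can invert any fixed oracle circuits on their largest preimage sets.

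The proof hides a few very large preimage sets in a random function. An encoding argument shows that a circuit with small preimage sets can then help to invert only a few values. Its failure probability is doubly exponentially small, which permits a union bound over all advice.

**Contents.** 1 Introduction · 2 Preliminaries · 3 The Oracles · 4 A Bound on the Number of Dangerous Values · 5 Impossibility of Black-Box Constructions with Advice · A Proof of the Thinning Lemma

## 1 Introduction

One-way functions are necessary for most of cryptography. They also suffice for a large part of it, including pseudorandom generators [HILL99], signatures [Rom90], and commitments [Nao91].

One-way functions with some combinatorial structure give better constructions. An *injective* one-way function gives a commitment scheme with a single message [GL89]. A *regular* one-way function, whose images all have the same number of preimages, gives simple and efficient pseudorandom generators and universal one-way hash functions [GKL93, HHR06, MZ21]. It is therefore natural to ask whether every one-way function can be converted into an injective or a regular one.

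> **Remark 1.1 (Black-Box Constructions).** Injective one-way functions are believed to exist, so a negative answer must restrict the method of construction. The usual restriction is to *fully black-box* constructions [IR89, RTV04]. The construction uses the given primitive as an oracle, and the security reduction uses the primitive and the adversary as oracles. All the constructions mentioned above have this form.

**Rudich's Barrier.** Rudich [Rud88] showed that there is no black-box construction of injective one-way functions from one-way functions. The argument requires a single algorithm to compute an injective function for every choice of the oracle.

Several related separations are known. One-way permutations were studied in [Rud88, KSS11, MM11]. Gertner, Malkin, and Reingold [GMR01] separated polynomial-to-one trapdoor functions from public-key encryption. Mahmoody and Pass [MP12] ruled out black-box constructions of non-interactive commitments from one-way functions.

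**Derandomization and Advice.** Some of these barriers disappear when the construction receives a short string that depends on the primitive. Naor's commitment scheme [Nao91] becomes non-interactive once a good first message is fixed. Barak, Ong, and Vadhan [BOV07] used a hitting-set generator to remove the need to know that message.

Rotem and Segev [RS18] applied derandomization to injectivity itself. They exhibited a primitive that is subject to Rudich's barrier and still yields injective one-way functions, given a hitting-set generator. The title of their paper asks how strong the barrier is. In particular, the barrier leaves room for a construction of the same kind from *every* one-way function.

**Our Contributions.** We rule out such a construction.

1. We prove a barrier for injective one-way functions that tolerates arbitrary polynomial-length advice about the primitive. It holds even when the primitive is public-key encryption.
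2. We extend the barrier to regular and almost regular one-way functions. For these classes we know of no earlier separation from general one-way functions, even without advice.

### 1.1 Results

**Top-Heavy Functions.** A *fiber* of a function $g$ is a non-empty set of the form $g^{-1}(v)$. We write $\Delta(g)$ for the size of the largest fiber.

**Definition 1.2.** A family of functions $g_\lambda\colon\{0,1\}^{\ell(\lambda)}\to\{0,1\}^{m(\lambda)}$ is *top-heavy* if there is a constant $c\ge1$ such that, for all large $\lambda$,
$$\Pr_{s}\Big[\,|g_\lambda^{-1}(g_\lambda(s))|\ge \lambda^{-c}\,\Delta(g_\lambda)\Big]\ \ge\ \lambda^{-c}. \tag{1}$$

The probability in (1) equals $1$, for a suitable $c$, if the family is *polynomial-to-one*, that is, if $\Delta(g_\lambda)\le\mathrm{poly}(\lambda)$. The same is true if it is *almost regular*, that is, if any two fiber sizes are within a factor $\mathrm{poly}(\lambda)$. The fiber sizes need not be efficiently computable.

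**Formalization of Constructions with Advice.** We say that a circuit family *breaks* a length-preserving function $f$ if it inverts $f$ with probability at least $1/\mathrm{poly}(n)$ for infinitely many input lengths $n$.

**Definition 1.3.** Let $\mathcal G$ be a class of function families. One-way functions in $\mathcal G$ have a *black-box construction with advice* from one-way functions if the following holds. For every length-preserving $f$ that no polynomial-size family of $f$-oracle circuits breaks, there is a polynomial-size family $g$ of oracle circuits such that:

- $g^f\in\mathcal G$; and
- for every family of functions $A$ that inverts $g^f_\lambda$ with probability at least $1/\mathrm{poly}(\lambda)$ for all large $\lambda$, some polynomial-size family of circuits with $f$-gates and $A$-gates breaks $f$.

Constructions from public-key encryption are defined in the same way, with a perfectly correct encryption scheme in place of $f$ (see Section 2.2).

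Both the construction and the reduction are chosen after $f$. Hence the definition includes all fully black-box constructions. It also includes those that need a hitting set for small tests with access to $f$, since a random list of strings is such a hitting set and can be hardwired.

**Main Impossibility Result.**

**Theorem 1.4 (Main Theorem).** *Top-heavy one-way functions have no black-box construction with advice from one-way functions or from perfectly correct public-key encryption.*

*In particular, this holds for injective, polynomial-to-one, regular, and almost regular one-way functions. For these four classes it holds even if the reduction only has to work for adversaries that invert $g_\lambda$ on every image, for all large $\lambda$.*

The proof also excludes worst-case hardness in the non-uniform versions of $\mathsf{UP}$ and $\mathsf{FewP}$. In the next two statements, "the primitive" is either the one-way function or the encryption scheme that we construct.

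**Corollary 1.5 (Languages with Few Witnesses).** *Let $V_\lambda(z,w)$ be polynomial-size circuits with oracle access to the primitive, such that every $z$ has at most $\mathrm{poly}(\lambda)$ accepted witnesses $w$. Then the primitive is secure against polynomial-size circuits that also have gates for the sets $\{z:\exists w\ V_\lambda(z,w)=1\}$.*

For a keyed family $g_\lambda(k,\cdot)$, call a reduction *key-oblivious* if the keys that it gives to the adversary do not depend on its own challenge. They may depend on its coins, its advice, and the oracle.

**Corollary 1.6 (Keyed Families).** *Let $g_\lambda(k,s)$ be polynomial-size circuits with oracle access to the primitive, and fix any distributions on keys. Suppose that, for some $c\ge 1$ and all large $\lambda$, the function $g_\lambda(k,\cdot)$ satisfies (1) with probability at least $\lambda^{-c}$ over $k$. Then some adversary inverts the family with probability at least $\lambda^{-2c}$ for all large $\lambda$, while no polynomial-size key-oblivious reduction breaks the primitive using this adversary.*

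> **Remark 1.7 (Scope of the Results).** Three kinds of construction are not covered.
>
> - Constructions that use the code of the primitive or of the adversary. For example, Bitansky, Paneth, and Wichs [BPW16] obtain injective one-way functions using obfuscation.
> - Keyed families whose reduction builds keys from its challenge.
> - Functions that may have a negligible fraction of their inputs in much larger fibers, as the weakly regular functions of [YGLW15] may. In (1), the maximum $\Delta$ ranges over all fibers.

### 1.2 Techniques

**A General Inverter for Large Fibers.** We use a one-way function $f=(f_n)$ and a key-exchange oracle $K=(K_n)$. An *oracle circuit* may have gates for both. A fiber of an oracle circuit $C$ is *large* if its size is at least $\Delta(C)/|C|$, where $|C|$ is the size of $C$.

An *adversary* is an oracle circuit that may also have *inversion gates*. Each such gate is labelled by an oracle circuit $C$ and computes a function $\mathsf{Inv}_C$. The labels count towards the size of the adversary and have no inversion gates themselves.

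**Theorem 1.8 (Inverting Large Fibers Does Not Help).** *There are functions $f_n\colon\{0,1\}^n\to\{0,1\}^n$ and $K_n\colon\{0,1\}^{2n}\to\{0,1\}^n$, and a function $\mathsf{Inv}_C$ for each oracle circuit $C$, with the following properties.*

*(i) $K_n(x,f_n(x'))=K_n(x',f_n(x))$ for all $x,x'$.*

*(ii) $\mathsf{Inv}_C(v)$ is either $\bot$ or a preimage of $v$ under $C$. For all but finitely many $C$, it is a preimage whenever $C^{-1}(v)$ is a large fiber.*

*(iii) For all large $n$, every adversary $A$ of size at most $2^{n/200}$ satisfies*
$$\Pr_x\big[A(f_n(x))\in f_n^{-1}(f_n(x))\big]\le 2^{-n/50}.$$

*(iv) For all large $n$, every adversary $A$ of size at most $2^{n/200}$ satisfies*
$$\Pr_{x,x'}\big[A(f_n(x),f_n(x'))=K_n(x,f_n(x'))\big]\le 2^{-n/50}.$$

The labels must be fixed before the challenge. Given $y$, one can write a circuit that sends all preimages of $y$ to one output and is injective elsewhere. Inverting that circuit on its largest fiber inverts $y$.

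Let $N=2^n$. Our $f_n$ is a random function, except that about $N^{0.2}$ randomly chosen values receive about $N^{0.75}$ random preimages each. These points form an exponentially small fraction of the domain, but there are too many of them for the advice to describe. The proof has three steps.

**Thinning.** We restrict $C$ to a random subset of its inputs, of density about $|C|^3/\Delta(C)$. This is in the spirit of the isolation method [VV86]. The restriction is polynomial-to-one and still meets every large fiber. The inverter searches only this subset.

**Dangerous Values.** For an output $v$ of $C$ and a value $y$ of $f_n$, consider the points $x$ such that setting $f_n(x)=y$ gives $v$ a preimage whose computation queries $x$. Call $y$ *dangerous* if this list of points is long for some $v$. If a dangerous value were given many random preimages, many would land in the list, and $v$ would acquire a huge fiber.

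> **Example 1.9.** Let $C(x)=(f_n(x),h(x))$, where $h$ is a linear map onto $r$ bits. Ignoring the thinning, the list for $v=(y,z)$ and $y$ is $h^{-1}(z)$, of size $2^{n-r}$. If $r$ is small, an inverter for $C$ inverts $f_n$, because one can guess $z$. But then $C$ is far from injective on the hidden large fibers of $f_n$. If $r$ is large enough to split those fibers, the lists are short and guessing $z$ is useless.

Our main lemma extends this trade-off to every circuit: a polynomial-to-one circuit has few dangerous values, except with doubly exponentially small probability. Its proof is an encoding argument, modelled on Razborov's proof of the switching lemma [Raz95] and on the satisfiability coding lemma [PPZ99].

**Compression.** If $y$ is not dangerous, each inversion gate can reveal a preimage of $y$ only from a short list. We treat these lists as extra queries and use the compression method of Gennaro and Trevisan [GT00]. Adding a breaking oracle to a random function goes back to Simon [Sim98]. Tracking whether the computations behind its answers touch the challenge follows Haitner, Hoch, Reingold, and Segev [HHRS07].

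### 1.3 Organization

- Section 2 gives the conventions and the standard facts that we use.
- Section 3 defines the oracles and the inverter.
- Section 4 proves the main lemma on dangerous values.
- Section 5 proves Theorem 1.8 and derives Theorem 1.4 and the corollaries.
- Appendix A contains a routine proof deferred from Section 3.

## 2 Preliminaries

### 2.1 Circuits

The *size* of a circuit is the bit-length of its description in a fixed standard encoding, so at most $2^\lambda$ circuits have size $\lambda$. The size bounds the number of gates, input bits, and output bits. A gate for the $m$-th member of an oracle family contributes at least $m$ to the size.

Descriptions can be padded to any greater length, and circuits with different descriptions count as different. Gates are evaluated in a fixed topological order. Logarithms are in base $2$.

### 2.2 Public-key encryption

An encryption scheme is a family of functions $(\mathsf{Gen}_n,\mathsf{Enc}_n,\mathsf{Dec}_n)$ with polynomially bounded input and output lengths. Random coins are explicit inputs, and messages are single bits.

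The scheme is *perfectly correct* if decryption succeeds for all coins of key generation and encryption. A circuit family *breaks* the scheme if, for infinitely many $n$, it guesses a uniform message from the public key and the ciphertext with probability at least $1/2+1/\mathrm{poly}(n)$.

**Theorem 2.1 (Goldreich–Levin [GL89]).** *Let $(W,Z)$ be a random pair in $\{0,1\}^{2n}\times\{0,1\}^n$, and let $r\in\{0,1\}^n$ be uniform and independent of it. Suppose that a function $P$ satisfies $\Pr[P(W,r)=\langle Z,r\rangle]\ge 1/2+\varepsilon$, where the inner product is modulo $2$. Then a circuit of size $\mathrm{poly}(n/\varepsilon)$ with $P$-gates outputs $Z$ on input $W$ with probability at least $1/\mathrm{poly}(n/\varepsilon)$.*

### 2.3 Probability and counting

If $Z$ is a sum of independent indicator variables with mean $\mu$, and $a\ge1$ is an integer, then
$$\Pr[Z\le\mu/2]\le e^{-\mu/8},\qquad \Pr[Z\ge2\mu]\le e^{-\mu/3},\qquad \Pr[Z\ge a]\le(e\mu/a)^a. \tag{2}$$
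We also use $(a/b)^b\le\binom ab\le(ea/b)^b$ for $1\le b\le a$.

**Fact 2.2.** *A loopless directed graph with $m$ vertices and out-degrees at most $D$ has an independent set of size at least $m/(2D+1)$.*

*Proof.* Every induced subgraph has a vertex with at most $2D$ neighbours. Select such a vertex, delete it together with its neighbours, and repeat. ∎

## 3 The Oracles

For a length $n$, put $N=2^n$ and identify $\{0,1\}^n$ with $[N]$. We call inputs of $f_n$ *points* and elements of its codomain *values*. We use the following parameters.

| Parameter | Role |
|---|---|
| $\beta=N^{-0.8}$ | probability that a value receives extra preimages |
| $\Lambda=\lceil N^{0.75}\rceil$ | number of extra preimages |
| $S=\lfloor N^{0.01}\rfloor$ | bound on circuit size |
| $B=S^4$ | bound on fiber size after thinning |
| $\tau=N^{0.32}$ | length above which a list is long |
| $M=\lceil N^{0.9}\rceil$ | bound on the number of dangerous values |

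### 3.1 The one-way function and the key-exchange oracle

For every $n$, sample the following objects independently:

- a uniformly random function $u\colon[N]\to[N]$;
- for each $y\in[N]$, a bit $b_y$ with $\Pr[b_y=1]=\beta$;
- for each $y\in[N]$, a uniformly random tuple $T_y\in[N]^\Lambda$;
- a table $H_n$ with a uniformly random entry $H_n(\{y,y'\})\in[N]$ for each unordered pair, where $y=y'$ is allowed.

A value $y$ is *active* if $b_y=1$. A point is *covered* if it occurs in $T_y$ for some active $y$. Define
$$f_n(x)=\begin{cases}\text{the least active } y \text{ such that } x \text{ occurs in } T_y,&\text{if } x \text{ is covered},\\ u(x),&\text{otherwise},\end{cases}$$
$$K_n(x,y)=H_n(\{f_n(x),y\}).$$
Every preimage of an inactive value is uncovered.

**Lemma 3.1.** *With probability $1$, the following hold for all large $n$. There are at most $2N^{0.2}$ active values, and for all $Y\subseteq[N]$ and $P\subseteq[N]^2$,*
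$$\Pr_x[f_n(x)\in Y]\le 4N^{-0.05}+\frac{n|Y|}{N},\qquad \Pr_{x,x'}[(f_n(x),f_n(x'))\in P]\le 8N^{-0.05}+\frac{n^2|P|}{N^2}.$$

*Proof.* By (2), there are more than $2N^{0.2}$ active values with probability at most $\exp(-N^{0.2}/3)$. Some fiber of $u$ has more than $n$ points with probability at most
$$N\binom N{n+1}N^{-(n+1)}\le \frac{2^n}{(n+1)!}.$$
Both bounds are summable over $n$. By the Borel–Cantelli lemma, almost surely neither event occurs for large $n$. Then at most $4N^{0.95}$ points are covered, and each value has at most $n$ uncovered preimages. Both inequalities follow. ∎

### 3.2 The inverter

A *scheme* is a pair $\Gamma=(C,d)$, where $C$ is an oracle circuit with $\ell$ input bits and $d\in\{0,\dots,\ell\}$. Its size is $|C|$.

For each scheme, sample a set $R_\Gamma\subseteq\{0,1\}^\ell$ by including each string with probability $\min\{1,|C|^3\,2^{-d}\}$. These choices are independent of each other and of the objects in Section 3.1. Let
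$$I_\Gamma(v)=\text{the lexicographically first } s\in R_\Gamma \text{ with } C(s)=v,$$
and let $I_\Gamma(v)=\bot$ if there is none. We say that $\Gamma$ is *$B$-to-one* if every fiber of $C$ contains at most $B$ elements of $R_\Gamma$.

The inverter for $C$ is
$$\mathsf{Inv}_C=I_{\Gamma(C)},\qquad\text{where }\Gamma(C)=(C,\lceil\log\Delta(C)\rceil).$$
The choice of $\Gamma(C)$ depends on the oracles. We will therefore prove our bounds for each fixed scheme and then take a union bound.

**Lemma 3.2 (Thinning Lemma).** *With probability $1$, all but finitely many oracle circuits $C$ satisfy the following.*

*(a) Every fiber of $C$ contains at most $|C|^4$ elements of $R_{\Gamma(C)}$.*

*(b) Every large fiber of $C$ contains an element of $R_{\Gamma(C)}$.*

The proof is in Appendix A.

### 3.3 Reads and erasures

An *annotated adversary* is an adversary in which each inversion gate is labelled by a scheme $\Gamma=(C,d)$ and computes $I_\Gamma$. The numbers $d$ are not counted in its size. For large $n$, the number of annotated adversaries of size at most $S$ is at most
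$$2^{S+1}(S+1)^S\le 2^{S^2}. \tag{3}$$

Fix $n$. We record which points of $f_n$ and entries of $H_n$ each gate *reads*.

- An $f_n$-gate with input $x$ reads the point $x$.
- A $K_n$-gate with input $(x,y)$ reads the point $x$ and the entry $\{f_n(x),y\}$.
- An inversion gate with label $(C,d)$ that returns $s\ne\bot$ reads whatever the gates of $C$ read on input $s$. If it returns $\bot$, it reads nothing.

A run of an oracle circuit or annotated adversary of size at most $S$ reads at most $S$ points and at most $S$ entries.

We will sometimes *erase* a set of points of $f_n$ or entries of $H_n$. An $f_n$-gate or $K_n$-gate that would read an erased item is undefined, and so is any computation containing that gate. After the erasure, $I_\Gamma(v)$ is the first $s\in R_\Gamma$ for which $C(s)$ is defined and equals $v$, or $\bot$ if there is none.

**Lemma 3.3.** *If a gate on a given input reads no erased item under the full oracles, then it has the same output after the erasure. Consequently, the same holds for a whole run of an annotated adversary.*

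*Proof.* Only inversion gates need an argument. Erasure can only shrink the set of $s\in R_\Gamma$ with $C(s)=v$. If this set was empty, it stays empty. Otherwise the computation on its first element reads no erased item, so that element survives and is still first. ∎

## 4 A Bound on the Number of Dangerous Values

Fix $n$. Fix also the sets $R_\Gamma$, the table $H_n$, and the oracles at all other lengths. The remaining randomness is $(u,b,T)$. In this section and in Sections 5.1 and 5.2, "large $n$" means larger than an absolute constant.

Write $f$ for $f_n$, and write $f[x\mapsto y]$ for $f$ with its value at $x$ set to $y$. When $f$ is modified, $K_n$ changes with it according to its definition.

**Definition 4.1.** Let $\Gamma=(C,d)$ be a scheme, $v$ a string, and $y$ a value. The *list* $L_\Gamma(v,y)$ consists of the uncovered points $x$ for which there is an $s\in R_\Gamma$ such that, under $f[x\mapsto y]$, the computation $C(s)$ reads $x$ and outputs $v$. We call such an $s$ a *witness* for $x$.

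A value $y$ is *dangerous* for $\Gamma$ if it is inactive and $|L_\Gamma(v,y)|>\tau$ for some $v$.

**Lemma 4.2 (Main Lemma).** *For large $n$ and every scheme $\Gamma$ of size at most $S$,*
$$\Pr_{u,b,T}\big[\Gamma\text{ is }B\text{-to-one and has at least }M\text{ dangerous values}\big]\le 2^{-2S}.$$

Fix $\Gamma=(C,d)$, let $\mathcal E$ be the event in the lemma, and put $j=3S$. Given $u$ and $T$, write $f_b$ for the function determined by the vector $b$. For a set $J$ of inactive values, let $b+J$ be the vector obtained by making them active.

Given $u$ and $T$, call a pair $(b,J)$ *critical* if:

- $J$ consists of exactly $j$ values, all inactive in $b$;
- $\Gamma$ is $B$-to-one under $f_b$; and
- for every non-empty $J'\subseteq J$, $\Gamma$ is not $B$-to-one under $f_{b+J'}$.

Let $Q=Q(u,b,T)$ be the number of sets $J$ such that $(b,J)$ is critical. We bound $\mathbb E[Q]$ from both sides.

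### 4.1 There are few critical pairs

**Claim 4.3.** *$\mathbb E[Q]\le(W/\beta)^j$, where $W=(B+1)S$.*

*Proof.* Fix $u$ and $T$. We first show that each vector $b'$ equals $b+J$ for at most $W^j$ critical pairs $(b,J)$.

Let $(b,J)$ be critical, and suppose that we know the vector $b+J'$ for some non-empty $J'\subseteq J$. Under $f_{b+J'}$ there are $B+1$ distinct elements of $R_\Gamma$ with a common output. Take the lexicographically first such tuple, and list in order the at most $W$ points read by its computations.

The functions $f_b$ and $f_{b+J'}$ differ at one of these points. Otherwise the same inputs would have a common output under $f_b$. At a point $x$ where they differ, the value $f_{b+J'}(x)$ belongs to $J'$. Thus one index in $[W]$ identifies an element of $J'$, which we can then make inactive.

Starting from $b'=b+J$ and repeating this step, we recover $b$ and $J$ from $j$ indices. This gives the bound $W^j$.

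Finally,
$$\Pr[b]=\Big(\frac{1-\beta}{\beta}\Big)^j\Pr[b+J]\le\beta^{-j}\Pr[b+J].$$
Therefore
$$\mathbb E_b[Q]=\sum_{(b,J)\text{ critical}}\Pr[b]\ \le\ \beta^{-j}\,W^j\sum_{b'}\Pr[b']=(W/\beta)^j.$$
Averaging over $u$ and $T$ proves the claim. ∎

### 4.2 Dangerous values give many critical pairs

**Claim 4.4.** *For large $n$, $\ \mathbb E[Q]\ge\frac12\binom Mj\Pr[\mathcal E]$.*

*Proof.* Condition on $u$, on $b$, and on the tuples of the active values. These determine $f=f_b$, the covered points, all lists, and whether $\mathcal E$ holds. Suppose that it holds. The tuples of the inactive values are still independent and uniform. It suffices to show that, for each set $J$ of $j$ dangerous values, $(b,J)$ is critical with probability at least $1/2$.

**Choosing distinct witnesses.** For each $y\in J$, fix $v_y$ with $|L_\Gamma(v_y,y)|>\tau$. Fix also a witness $s_{y,x}$ for each point $x$ in this list.

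The computations of $C(s_{y,x})$ under $f$ and under $f[x\mapsto y]$ coincide until $x$ is first read. Hence $C(s_{y,x})$ also reads $x$ under $f$. It follows that one string is a witness for at most $S$ points. Since $\tau/S\ge N^{0.31}$, we can choose
$$L_y\subseteq L_\Gamma(v_y,y),\qquad |L_y|=k:=\lfloor N^{0.31}\rfloor,$$
so that the points of $L_y$ have distinct witnesses.

For $x\in L_y$, let $P_{y,x}$ be the set of points read by $C(s_{y,x})$ under $f[x\mapsto y]$. Then $x\in P_{y,x}$ and $|P_{y,x}|\le S$.

**Sampling the new tuples.** A *position* is a pair $(y,a)\in J\times[\Lambda]$. It is *useful* if $T_y[a]\in L_y$. Consider the following two conditions.

1. For every $y\in J$, at least $B+1$ positions $(y,a)$ are useful.
2. If $(y,a)$ is useful and $x=T_y[a]$, then no other position $(y',a')$ has $T_{y'}[a']\in P_{y,x}$.

For a given $y$, the number of useful positions is binomial with mean $\Lambda k/N\ge N^{0.06}/2\ge 2B$. By (2), condition 1 fails with probability at most $j\exp(-N^{0.06}/16)$.

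Distinct positions hold independent points. So condition 2 fails with probability at most
$$(j\Lambda)^2\cdot\frac kN\cdot\frac SN\ \le\ 36\,S^3N^{1.5+0.31-2}\ \le\ 36N^{-0.16}.$$
For large $n$, both conditions hold with probability at least $1/2$.

**Checking that the pair is critical.** Assume both conditions. Let $J'\subseteq J$ be non-empty, and pick $y\in J'$. Take a useful position $(y,a)$ and put $x=T_y[a]$.

The point $x$ is uncovered under $b$. By condition 2, it occurs at no other position, so $f_{b+J'}(x)=y$. The other points of $P_{y,x}$ occur at no position, so they keep their values. Thus $f_{b+J'}$ agrees with $f[x\mapsto y]$ on $P_{y,x}$. It follows that $C(s_{y,x})=v_y$ under $f_{b+J'}$.

By condition 2, different useful positions of $y$ hold different points, and these points have different witnesses. By condition 1, $v_y$ therefore has at least $B+1$ preimages in $R_\Gamma$ under $f_{b+J'}$. Since $\Gamma$ is $B$-to-one under $f_b$, the pair $(b,J)$ is critical. ∎

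### 4.3 Proof of Lemma 4.2

The two claims give
$$\Pr[\mathcal E]\le 2\Big(\frac{jW}{\beta M}\Big)^j.$$
Here $jW\le 6S^6\le 6N^{0.06}$ and $\beta M\ge N^{0.1}$. For large $n$ the fraction is at most $1/2$, so $\Pr[\mathcal E]\le 2^{1-3S}\le 2^{-2S}$. ∎

## 5 Impossibility of Black-Box Constructions with Advice

We prove two compression lemmas, one for $f_n$ and one for $H_n$. We then combine them with the Main Lemma to obtain Theorem 1.8, from which the remaining results follow.

### 5.1 Preimages of safe values are rarely read

Let $\mathcal A$ be an annotated adversary with $n$ input bits. We say that $\mathcal A$ *hits* $y$ if its run on input $y$ reads a point $x$ with $f_n(x)=y$. A value is *safe* for $\mathcal A$ if it is inactive and is not dangerous for any scheme that occurs in $\mathcal A$.

**Lemma 5.1.** *Let $n$ be large and $t=\lfloor N^{0.6}\rfloor$. A fixed annotated adversary $\mathcal A$ of size at most $S$ hits more than $N^{0.95}$ safe values with probability at most $2^{-t}$.*

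*Proof.* Fix all the randomness except the function $u$ at length $n$. In particular, the covered points and their values are fixed. Suppose that the set $Y$ of safe values hit by $\mathcal A$ has more than $N^{0.95}$ elements.

**Choosing the points to erase.** For each $y\in Y$, choose a preimage $x_y$ that is read in the run on $y$. These points are distinct and uncovered. Let $Z_y$ consist of:

- all points read in the run on $y$; and
- all points of $L_\Gamma(v,y)$, for every inversion gate of that run, where $\Gamma$ is its label and $v$ is its input.

Since $y$ is safe, $|Z_y|\le S+S\tau\le2N^{0.33}$.

Draw an edge from $y$ to $y'\ne y$ when $x_{y'}\in Z_y$. By Fact 2.2, this graph has an independent set of size at least $N^{0.62}/5\ge t$. Choose an independent set $Y'$ of size exactly $t$, and put $E=\{x_y:y\in Y'\}$. Then
$$Z_y\cap E=\{x_y\}\qquad\text{for every }y\in Y'. \tag{4}$$

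**Recovering the erased points.** The following procedure does not use the values of $u$ on $E$.

> **Procedure $\mathsf{Decode}(E,y)$.** Erase the points of $E$, and process the gates of $\mathcal A$ on input $y$ in order.
>
> 1. If the gate is an $f_n$-gate or a $K_n$-gate that would read a point of $E$, output that point and stop.
> 2. If it is an inversion gate with label $\Gamma=(C,d)$ and input $v$, test each $x\in E$ as follows. Give $x$ the value $y$ and leave the rest of $E$ erased. The point $x$ passes if, for some $s\in R_\Gamma$, the computation $C(s)$ is defined, reads $x$, and outputs $v$. If some point passes, output the least one and stop.
> 3. Otherwise, evaluate the gate with $E$ erased and continue.

We claim that $\mathsf{Decode}(E,y)=x_y$ for every $y\in Y'$. Suppose inductively that all earlier gates have the same outputs as in the true run on $y$.

A point output in Step 1 is read in the true run. A point that passes in Step 2 lies in $L_\Gamma(v,y)$, because it is uncovered and the tested computation agrees with the one under $f_n[x\mapsto y]$. In either case the point lies in $Z_y\cap E$, so it equals $x_y$ by (4).

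Now suppose that the procedure reaches Step 3. We check that the current gate reads no point of $E$ in the true run. This is clear unless it is an inversion gate. By (4), an inversion gate can read no point of $E$ other than $x_y$. If it read $x_y$, then its answer $s$ would make $x_y$ pass in Step 2. Hence, by Lemma 3.3, the gate receives its true output, and the induction continues.

Some gate of the true run reads $x_y$. So the procedure stops, and it outputs $x_y$.

**Counting.** Fix any set $E$ of $t$ uncovered points and any set $Y'$ of $t$ values. Consider the event that, for every $y\in Y'$, the procedure $\mathsf{Decode}(E,y)$ outputs a point $x\in E$ with $u(x)=y$.

Once $u$ is fixed outside $E$, the outputs of the procedure are fixed, and the event prescribes $u$ on all of $E$. It therefore has probability at most $N^{-t}$. We showed that it occurs for some pair $(E,Y')$ whenever $|Y|>N^{0.95}$. Thus
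$$\Pr\big[|Y|>N^{0.95}\big]\le\binom Nt^2N^{-t}\le\Big(\frac{e^2N}{t^2}\Big)^t\le2^{-t}. \qquad\blacksquare$$

### 5.2 Entries that are not read are rarely guessed

Let $\mathcal A$ be an annotated adversary with $2n$ input bits. We say that $\mathcal A$ *guesses* the ordered pair $(y,y')$ if, on this input, it outputs $H_n(\{y,y'\})$ without reading the entry $\{y,y'\}$.

**Lemma 5.2.** *Let $n$ be large and $t'=\lceil N^{1.4}\rceil$. A fixed annotated adversary $\mathcal A$ of size at most $S$ guesses more than $N^{1.5}$ pairs with probability at most $2^{-t'}$.*

*Proof.* Fix all the randomness except $H_n$. Suppose that $\mathcal A$ guesses more than $N^{1.5}$ pairs. Keep at least half of them, so that the kept pairs correspond to distinct entries.

Draw an edge from one kept pair to another when the run on the first reads the entry of the second. The out-degrees are at most $S$. By Fact 2.2, there is an independent set $P'$ of size $t'$.

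No run on a pair in $P'$ reads the entry of any pair in $P'$. By Lemma 3.3, all these runs still output the correct entries after those $t'$ entries are erased.

For a fixed set $P'$, the outputs after the erasure are independent of the erased entries. They are all correct with probability at most $N^{-t'}$. A union bound over $P'$ gives
$$\binom{N^2}{t'}N^{-t'}\le\big(eN^{-0.4}\big)^{t'}\le2^{-t'}. \qquad\blacksquare$$

### 5.3 Proof of Theorem 1.8

There are at most $2^{S+1}(S+1)$ schemes of size at most $S$. Apply Lemma 4.2 to each of them. Apply Lemmas 5.1 and 5.2 to the annotated adversaries counted in (3). The probability that any of these bad events occurs at length $n$ is at most
$$(S+1)2^{1-S}+2^{S^2}\big(2^{-t}+2^{-t'}\big).$$
This is summable over $n$. By the Borel–Cantelli lemma, we can fix all the random choices so that no bad event occurs for large $n$, and so that the conclusions of Lemmas 3.1 and 3.2 hold.

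Item (i) follows from the definition of $K_n$. Item (ii) follows from the definition of $\mathsf{Inv}_C$ and Lemma 3.2(b).

**Bounding the probability of a hit.** Regard an adversary as an annotated adversary by replacing each label $C$ with $\Gamma(C)$. For large $n$, every scheme $\Gamma(C)$ with $|C|\le S$ is $B$-to-one. This follows from Lemma 3.2(a), since each of the finitely many exceptional circuits eventually has at most $B$ possible inputs. Hence each such scheme has fewer than $M$ dangerous values.

Let $A$ be an adversary of size at most $S$ with $n$ input bits. Every value is active, or dangerous for one of the at most $S$ schemes of $A$, or safe for $A$. So $A$ hits at most
$$2N^{0.2}+SM+N^{0.95}\le2N^{0.95}$$
values. By Lemma 3.1, for large $n$,
$$\Pr_x[A\text{ hits }f_n(x)]\le(4+2n)N^{-0.05}\le N^{-0.04}. \tag{5}$$

**Item (iii).** Let $A$ have size at most $2^{n/200}$, and apply an extra $f_n$-gate to its output. For large $n$, the new adversary has size at most $S$. It hits $y$ whenever $A$ inverts $y$. By (5), the inversion probability is at most $N^{-0.04}\le2^{-n/50}$.

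**Item (iv).** Let $A$ have size at most $2^{n/200}$, and put $y=f_n(x)$ and $y'=f_n(x')$. If $A(y,y')$ is correct, then either $A$ guesses $(y,y')$ or its run reads the entry $\{y,y'\}$.

The adversary guesses at most $N^{1.5}$ pairs. By Lemma 3.1, the first case has probability at most $8N^{-0.05}+n^2N^{-0.5}$.

In the second case, the entry is read by a $K_n$-gate, possibly inside the computation behind an inversion gate. Its input $(z,w)$ satisfies $\{f_n(z),w\}=\{y,y'\}$. The run therefore reads a preimage of $y$ or of $y'$.

For each fixed $x'$, hardwiring $y'$ gives an adversary of size at most $S$. By (5), the run reads a preimage of $y$ with probability at most $N^{-0.04}$. The same argument applies to $y'$. In total, the success probability is at most
$$2N^{-0.04}+8N^{-0.05}+n^2N^{-0.5}\le2^{-n/50}$$
for large $n$. ∎

### 5.4 Proof of Theorem 1.4

Fix the oracles of Theorem 1.8, and define an encryption scheme $\Pi$ as follows. The secret key is a uniform $x\in\{0,1\}^n$, and the public key is $y=f_n(x)$. With coins $x',r\in\{0,1\}^n$, let
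$$\mathsf{Enc}(y,m;x',r)=\big(f_n(x'),\ r,\ m\oplus\langle K_n(x',y),r\rangle\big),$$
$$\mathsf{Dec}\big(x,(y',r,e)\big)=e\oplus\langle K_n(x,y'),r\rangle.$$

**Lemma 5.3.** *The scheme $\Pi$ is perfectly correct, and no polynomial-size family of adversaries breaks $f$ or $\Pi$.*

*Proof.* Correctness is item (i) of Theorem 1.8, and the statement about $f$ follows from item (iii).

Suppose that $A$ guesses the message with probability at least $1/2+\varepsilon$. Given $(y,y',r)$, choose a uniform bit $e$, run $A$ on the public key $y$ and the ciphertext $(y',r,e)$, and add $e$ to its answer modulo $2$. This predicts $\langle K_n(x,y'),r\rangle$ with probability at least $1/2+\varepsilon$. The same bound holds for one of the two fixed choices of $e$.

Theorem 2.1 now gives an adversary of size $\mathrm{poly}(|A|,n/\varepsilon)$ that outputs $K_n(x,y')$ with probability at least $1/\mathrm{poly}(n/\varepsilon)$. If $|A|$ and $1/\varepsilon$ are polynomially bounded for infinitely many $n$, this contradicts item (iv). ∎

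**Reminder of Theorem 1.4.** *Top-heavy one-way functions have no black-box construction with advice from one-way functions or from perfectly correct public-key encryption. For injective, polynomial-to-one, regular, and almost regular functions, this holds even if the reduction only has to work for adversaries that invert every image, for all large $\lambda$.*

*Proof.* Suppose that a construction exists, and apply it to $f$ or to $\Pi$, as appropriate. Both are secure by Lemma 5.3. Each $\Pi$-gate can be replaced by a polynomial-size circuit with $f$-gates and $K$-gates. We thus obtain polynomial-size oracle circuits $g_\lambda$ that satisfy (1) for some constant $c$.

Pad $g_\lambda$ to a polynomial size of at least $\lambda^c$. Every fiber of size at least $\lambda^{-c}\Delta(g_\lambda)$ is then large. By Theorem 1.8(ii), the function $A_\lambda=\mathsf{Inv}_{g_\lambda}$ inverts $g_\lambda$ with probability at least $\lambda^{-c}$ for all large $\lambda$. For the four special classes, we can choose $c$ so that all fibers are large, and then $A_\lambda$ inverts every image.

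By Definition 1.3, some polynomial-size circuit family with gates for the primitive and for $A$ breaks the primitive. Each of its $A_\lambda$-gates has $\lambda\le\mathrm{poly}(n)$, and is an inversion gate whose label $g_\lambda$ has size $\mathrm{poly}(n)$. So this family is a polynomial-size family of adversaries, which contradicts Lemma 5.3. ∎

### 5.5 Few witnesses and keyed families

*Proof of Corollary 1.5.* Define
$$C_\lambda(z,w)=\begin{cases}(1,z,0^{|w|}),&\text{if }V_\lambda(z,w)=1,\\(0,z,w),&\text{otherwise}.\end{cases}$$
This family is polynomial-to-one, so after padding all its fibers are large. For large $\lambda$, a string $z$ has a witness if and only if $\mathsf{Inv}_{C_\lambda}(1,z,0^{|w|})\ne\bot$. The finitely many remaining sets can be hardwired. Hence every polynomial-size circuit with gates for these sets is simulated by a polynomial-size adversary, and Lemma 5.3 applies. ∎

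*Proof of Corollary 1.6.* Let $C_{\lambda,k}$ be $g_\lambda$ with the key $k$ hardwired, padded to a polynomial size of at least $\lambda^c$. Put $A_\lambda(k,v)=\mathsf{Inv}_{C_{\lambda,k}}(v)$. By Theorem 1.8(ii), this inverts the keyed family with probability at least $\lambda^{-2c}$ for all large $\lambda$.

Suppose that a polynomial-size key-oblivious reduction breaks the primitive using $A$. At each input length, fix its coins so as to preserve its success probability. Since the oracles are fixed, the keys that it submits are now constants. Each call to $A$ is therefore an inversion gate with a fixed label of polynomial size. This contradicts Lemma 5.3. ∎

## A Proof of the Thinning Lemma

**Reminder of Lemma 3.2.** *With probability $1$, for all but finitely many oracle circuits $C$, (a) every fiber contains at most $|C|^4$ elements of $R_{\Gamma(C)}$, and (b) every large fiber contains at least one.*

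*Proof.* Fix the objects of Section 3.1 at all lengths. This fixes the fibers of every oracle circuit and every scheme $\Gamma(C)$. The sets $R_\Gamma$ keep their distribution.

Let $C$ have size $\lambda\ge6$. Put $\Delta=\Delta(C)$, $d=\lceil\log\Delta\rceil$, and $p=\min\{1,\lambda^32^{-d}\}$. Then $\Delta\le2^d<2\Delta$.

For a fiber $F$, the variable $|F\cap R_{\Gamma(C)}|$ is binomial with mean $p|F|\le\lambda^3$. By (2), it is at least $\lambda^4$ with probability at most $(e/\lambda)^{\lambda^4}\le2^{-\lambda^4}$.

Now let $F$ be large. If $p=1$, then $F\subseteq R_{\Gamma(C)}$. Otherwise
$$p|F|\ge\frac{\lambda^3}{2\Delta}\cdot\frac{\Delta}{\lambda}=\frac{\lambda^2}{2},$$
so $R_{\Gamma(C)}$ misses $F$ with probability at most $e^{-\lambda^2/2}$.

There are at most $2^\lambda$ circuits of size $\lambda$, and each has at most $2^\lambda$ fibers. The series
$$\sum_{\lambda\ge 6} 2^{2\lambda}\big(2^{-\lambda^4}+e^{-\lambda^2/2}\big)$$
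converges, so the Borel–Cantelli lemma completes the proof. ∎
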